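# "Quantizations" of the Painlevé I and Painlevé II hierarchies with any number of degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonians of the members $P_1^n$ and $P_2^n$ of the Painlevé I and II hierarchies define $n$ compatible analogues of the Schrödinger equation with a parameter $\varepsilon$. We find all their symmetric solutions that are combinations, with coefficients polynomial in the space variables up to poles on the diagonals, of products of solutions of the associated linear system. If that system is irreducible, such solutions exist only for $\varepsilon=1/k$ with $k$ a positive integer. For every $n$, every $k$ and every solution of the hierarchy, they form a space of dimension exactly $k^n$. This space is described by a linear system whose coefficients are polynomial in the classical solution. For $k=1$ we give a closed formula.

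Suleimanov [1] showed that the linear equations of the isomonodromic deformation method (IDM) for the Painlevé equations produce solutions of the "quantizations"
$$\varepsilon\Psi_t=H(t,x,-\varepsilon\partial_x)\Psi \tag{1}$$
with $\varepsilon=1$. A simple example shows how other values of $\varepsilon$ arise. The equations $\varepsilon\phi_x=A\phi$, $\frac\varepsilon2\phi_t=B\phi$ with
$$A=\begin{pmatrix}p&x-q\\x^2+qx+q^2+2t&-p\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\x+2q&0\end{pmatrix}$$
are compatible when $\varepsilon q_t=4p$, $\varepsilon p_t=6q^2+4t$, which is Painlevé I. Put $h=p^2-q^3-2tq$. For a row $r(t)$, the function $\Psi=r\phi$ satisfies
$$\tfrac\varepsilon2\Psi_t=\varepsilon^2\Psi_{xx}-(x^3+2tx)\Psi$$
provided that $\frac\varepsilon2r_t=r(h+\varepsilon A_x-B)$. For $\varepsilon=1$ one can take $r=(r_1,0)$. For $\varepsilon=1/2$ the variable $x$ drops out of $\varepsilon A_x-B$, and $r$ solves a linear system of order two.

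In [2] Suleimanov "quantized" the equations $P_1^2$ and $P_2^2$, at the value of $\varepsilon$ that is $1$ in our normalization, and left $n>2$ open. His tool was the kernel $\Phi^{-1}(\eta)\Phi(\zeta)$ used by Novikov [3]. It was later applied to other systems with two degrees of freedom [4, 5], and an equation for it in general $2\times2$ systems is derived in [6]. This kernel has only two space variables.

For Painlevé II, with one degree of freedom, Rumanov [7] found Lax pairs for all $\varepsilon=1/k$. Wang and Xu [8] recently obtained a $k$-component linear system over the Painlevé II transcendent. For Fuchsian systems with $n$ times, Bershtein, Grigorev and Shchechkin [9] built $k^n$-dimensional families from conformal blocks, assuming that these blocks exist as analytic functions.

Below both hierarchies are treated for all $n$ and all $k$, with no such assumption. The case $n=2$, $k=1$ is the result of [2]. The number $k^n$ appears as the dimension of the space of theta functions of order $k$ on the spectral curve.

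## 1. The member $P_1^n$ of the Painlevé I hierarchy

**1.1.** In this section $\delta=1/2$ and $\nu=\alpha=0$. These letters are kept in the formulas because Section 2 uses them with other values. The subscripts $+$ and $>0$ select the nonnegative and the positive powers in an expansion at infinity.

Let $t_1,\dots,t_n$ be the times, let $t_{n+1}=0$, $t_{n+2}=1$, and put
$$\theta(x)=\sum_{j=1}^{n+2}\frac{t_jx^{j-\delta}}{j-\delta},\qquad D_l=\sum_{j=1}^{n-l}(j-\delta)t_{j+l+2}\,\partial_{t_j},\qquad D(x)=\sum_{l=0}^{n-1}x^lD_l. \tag{2}$$
The fields $D_0,\dots,D_{n-1}$ are a basis, and $D_l=0$ for $l\ge n$. They satisfy
$$D_l\theta=(x^{-l-1}\theta')_{>0},\qquad [D_l,D_m]=(m-l)D_{l+m+2}.$$

Let $\mathcal A$ be the affine space of traceless polynomial matrices $A(x)$ with
$$A_{12}=x^n+\dots,\quad A_{21}=x^{n+1}+\dots,\quad \deg A_{11}<n,\quad Q:=-\det A=x^{2n+1}+O(x^{2n-1}).$$
The times, and the coefficients of $h(x)=\sum_{l<n}h_lx^l$, are the polynomial functions on $\mathcal A$ defined by
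$$Q=\big((\theta'+\nu/x)^2\big)_++h(x). \tag{3}$$
Put
$$B(x,x')=\sum_{l=0}^{n-1}x^lB_l(x')=\frac{A(x')-A(x)}{x'-x}-E(x),\qquad E=\begin{pmatrix}0&0\\A_{12}&0\end{pmatrix}. \tag{4}$$
The IDM equations are
$$\hbar\phi'=A\phi,\qquad \hbar D_l\phi=B_l\phi. \tag{5}$$
Their compatibility conditions
$$\hbar D_lA=\hbar B_l'+[B_l,A] \tag{6}$$
are the equation $P_1^n$ together with its commuting flows, written in the basis (2). The constant $\hbar\ne0$ can be removed by rescaling.

We use two standard facts [10–12]. First, (6) is completely integrable, so a local solution $A(t)$ passes through each point of $\mathcal A$. Second, all equations (5) have the formal solutions
$$\hat\phi^\pm=e^{\pm\theta/\hbar}x^{-1/4}\begin{pmatrix}1+O(x^{-1/2})\\ \pm x^{1/2}+O(1)\end{pmatrix}. \tag{7}$$

**1.2.** Let $\lambda_j$ be the zeros of $A_{12}$ and $\mu_j=A_{11}(\lambda_j)$. For $\hbar=1$ the Hamiltonians $H_l$ of the flows $D_l$ are determined, up to functions of $t$, by [11, 12]
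$$\sum_{l=0}^{n-1}\lambda_i^lH_l=\mu_i^2-\sum_{j\ne i}\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j}-V(\lambda_i),\qquad V=\big((\theta'+\alpha/x)^2\big)_+. \tag{8}$$
Their "quantizations", with derivatives placed on the right, are
$$\varepsilon D_l\Psi=H_l(t,x_1,\dots,x_n,-\varepsilon\partial_1,\dots,-\varepsilon\partial_n)\Psi,\qquad l=0,\dots,n-1. \tag{9}$$
For $\hbar=\varepsilon$ and $\kappa=1/\varepsilon$ they are equivalent to $L_i\Psi=0$, $i=1,\dots,n$, where
$$L_i=\hbar^2\big(M_i-\kappa D(x_i)\big)-V(x_i),\quad M_i=\partial_i^2+\kappa\sum_{j\ne i}X_{ij},\quad X_{ij}=\frac{\partial_i-\partial_j}{x_i-x_j}. \tag{10}$$
In the proofs $\hbar$ and $\kappa$ are independent parameters. Define $N(x)=\sum_{l<n}x^lN_l$ by $L_i=\sum_lx_i^lN_l$. Then $N_l+\kappa\hbar^2D_l$ contains no time derivatives.

Let $\Delta=\prod_{i<j}(x_i-x_j)$. By a *tensor* we mean an array $R_{a_1\dots a_n}\in\mathbb C[x_1,\dots,x_n,\Delta^{-1}]$, $a_i\in\{1,2\}$, that is invariant under simultaneous permutations of variables and indices. For solutions $\phi^1,\dots,\phi^n$ of (5) put
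$$\Psi_R=\sum_aR_{a_1\dots a_n}\,\phi^1_{a_1}(x_1)\cdots\phi^n_{a_n}(x_n). \tag{11}$$
An *IDM solution* is a finite combination $R$ of tensors, with coefficients holomorphic in $t$, such that $L_i\Psi_R=0$ for all $i$ and all choices of the $\phi^j$.

Write $R_I$ for the entry whose indices equal 1 exactly at the positions in $I$. Define tensors $R^{(m)}$, $0\le m\le n$, by
$$R^{(m)}_I=\prod_{i\in I,\ j\notin I}\frac1{x_i-x_j}\quad\text{if }|I|=m,\qquad R^{(m)}_I=0\quad\text{otherwise}.$$

**Theorem 1.** *Let $A(t)$ be any local solution of (6) with $\hbar=\varepsilon$.*

*(a) If $1/\varepsilon$ is not a positive integer, equations (9) have no nonzero IDM solution.*

*(b) If $\varepsilon=1/k$, their IDM solutions form a space of dimension exactly $k^n$. There are tensors $R_1,\dots,R_{k^n}$ and matrices $\Gamma_l$, polynomial on $\mathcal A$ and the same for all solutions $A(t)$, such that the IDM solutions are the sums $\sum c_aR_a$ with $c(t)$ solving the compatible system*
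$$\varepsilon D_lc=\Gamma_lc.$$
*For $\phi^1=\dots=\phi^n\ne0$ they give $k^n$ linearly independent solutions of (9), symmetric and entire in $x_1,\dots,x_n$.*

*(c) For $k=1$ the IDM solution is $\tau R^{(\lceil n/2\rceil)}$, where $D_l\log\tau=h_l$.*

**Remark 1.** Take $n=2$, $\kappa=1$, $\hbar=5/1728$, $2t_1=\hbar z$ and $t_2=-6\hbar t$. Then (10) gives the pair of equations for $W$ in Section 1 of [2], and $R^{(1)}$ gives the kernel used there, divided by $x_1-x_2$. For general $n$, the sum $\Psi_{R^{(m)}}$ with equal $\phi^j$ is a determinant divided by $\Delta$, of a kind familiar from random matrix theory [13].

By (5), the operators $L_i$, and hence the $N_l$, act on tensors:
$$\begin{aligned}L_iR={}&(Q-V)(x_i)R+\hbar^2\big(M_i-\kappa D(x_i)\big)R\\&+\hbar\Big[2(\partial_iR)A(x_i)_i+RA'(x_i)_i+\kappa\sum_{j\ne i}R\,\frac{A(x_i)_i-A(x_j)_j}{x_i-x_j}-\kappa\sum_jR\,B(x_i,x_j)_j\Big].\end{aligned} \tag{12}$$
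A subscript on a matrix shows the index of $R$ on which it acts. The field $D$ differentiates the coefficients of $R$, and acts on functions on $\mathcal A$ through (6).

**1.3.** We first check that (9) is compatible. Relations of this type are known (compare [14]), but we need them in our normalization. Put $\beta=\kappa\hbar^2$ and $x_{12}=x_1-x_2$.

Write $\theta'+\alpha/x=\sum_{a\ge0}y_ax^{a-1}$. Then $D_ly_a=ay_{a+l+2}$, and the coefficients of $V$ are $V_m=\sum_{a+b=m+2}y_ay_b$. Hence
$$D_lV_m-D_mV_l=2\sum_b(m+2-b)\,y_by_{l+m+4-b}=(m-l)V_{l+m+2}.$$
So the coefficients of $G(x)=\beta D(x)+V(x)$ satisfy $[G_l,G_m]=\beta(m-l)G_{l+m+2}$.

Next we have
$$[\partial_1^2-\partial_2^2,X_{12}]=-2x_{12}^{-2}(\partial_1^2-\partial_2^2),$$
$$[X_{13},X_{23}]+[X_{12},X_{23}]+[X_{13},X_{12}]=-2x_{12}^{-2}(X_{13}-X_{23}).$$
The second identity is checked by applying both vector fields to the coordinates. Together they give $[M_1,M_2]=-2\kappa x_{12}^{-2}(M_1-M_2)$.

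For any polynomial $F=\sum x^rF_r$,
$$\frac{2(F(x_1)-F(x_2))}{x_{12}^2}-\frac{F'(x_1)+F'(x_2)}{x_{12}}=\sum_{l,m}(m-l)x_1^lx_2^mF_{l+m+2}.$$
Taking $F=G$, we obtain $[L_1,L_2]=-2\beta x_{12}^{-2}(L_1-L_2)$. On the other hand, the definition of $N$ gives
$$[L_1,L_2]=\sum x_1^lx_2^m[N_l,N_m]-\beta\,\frac{N'(x_1)+N'(x_2)}{x_{12}}.$$
Now take $F=N$, do the same for every pair of variables, and invert the Vandermonde matrix. The result is
$$[N_l,N_m]=-\beta(m-l)N_{l+m+2}. \tag{13}$$
Thus $D_l\mapsto-N_l/\beta$ is a flat connection.

**1.4.** We turn to the behaviour of (11) on the diagonals and at infinity. If a solution of $L_1\Psi=0$ begins with $x_{12}^\sigma$, then $\sigma(\sigma-1)+2\kappa\sigma=0$, so
$$\sigma=0\quad\text{or}\quad\sigma=1-2\kappa. \tag{14}$$

For any function $S$, with $S_i=\partial_iS$,
$$e^{-S/\hbar}L_ie^{S/\hbar}=S_i^2-V(x_i)+\hbar\big(2S_i\partial_i+M_iS-\kappa D(x_i)S\big)+\hbar^2\big(M_i-\kappa D(x_i)\big). \tag{15}$$
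Put $\phi^1=\hat\phi^\pm$ in (11) and call the result $\Psi^\pm$. It equals $e^{\pm\theta(x_1)/\hbar}$ times a series in decreasing powers of $x_1$ with step $1-\delta$. We call the leading exponent its *order*.

Use (15) with $S=\pm\theta(x_1)$. For $i\ne1$ we have $D(x_i)\theta(x_1)=\big(\theta'(x_1)/(x_1-x_i)\big)_{>0}$. The growing terms therefore cancel, and $L_i$ does not raise the order.

For $i=1$ we have $D(x)\theta(x)=nx^{n-\delta}+\dots$ and $\theta'^2-V=-2\alpha x^n+O(x^{n-1})$. So if the series in $\Psi^\pm$ begins with $ax_1^\sigma$, the series in $L_1\Psi^\pm$ is
$$\pm2\hbar(\sigma-\gamma_\pm)\,a\,x_1^{\sigma+n-\delta}+O(x_1^{\sigma+n-1}),\qquad \gamma_\pm=\frac{\kappa-n-1+\delta}2\pm\frac\alpha\hbar. \tag{16}$$

We can now prove (a). Given a nonzero IDM solution, choose $\phi^2,\dots,\phi^n$ so that $\Psi^\pm=r\hat\phi^\pm$ with a nonzero row $r$ rational in $x_1$. By (7), neither $\Psi^+$ nor $\Psi^-$ vanishes. By (16), their orders are $\gamma_\pm$. Their Wronskian in $x_1$ therefore has degree
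$$\gamma_++\gamma_-+n+1-\delta=\kappa.$$
This Wronskian is a constant multiple of the determinant with rows $r$ and $r'+rA/\hbar$, which is rational in $x_1$. Hence $\kappa$ is an integer. If $\kappa<0$, then (14) shows that $R$ has no poles. The Wronskian would then be a nonzero polynomial of negative degree, which is impossible.

**1.5.** From now on $\kappa=k$ is a positive integer. Put
$$d_1=\Big\lfloor\frac{k-n}2\Big\rfloor,\qquad d_2=\Big\lfloor\frac{k-n-1}2\Big\rfloor,\qquad\text{so that}\quad d_1+d_2=k-n-1.$$
Call a tensor *admissible* if it has the following two properties.

- **(i)** $\deg_{x_i}R_{a_1\dots a_n}\le d_{a_i}$ for every $i$.
- **(ii)** If $\phi^i=\phi^j$, then $\Psi_R$ has no pole on $x_i=x_j$.

By (7), property (i) says precisely that all $\Psi^\pm$ have order at most $\gamma_\pm$. The Taylor coefficients of $\phi$ are expressed through $\phi$ by the equation $\hbar\phi'=A\phi$. Hence (ii) is a system of linear equations on $R$ with coefficients polynomial in $A$ and $1/\hbar$.

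The operators $N_l$ preserve admissibility. To see this, use the interpolation formula
$$N(x)=\sum_i\prod_{j\ne i}\frac{x-x_j}{x_i-x_j}\,L_i.$$
Suppose (i) holds. By 1.4, $L_1\Psi^\pm$ has order at most $\gamma_\pm+n-1$, and its coefficient in this formula is $O(x_1^{1-n})$. Each other $L_i\Psi^\pm$ has order at most $\gamma_\pm$, and its coefficient is $O(1)$. So (i) is preserved.

Suppose $\Psi$ is holomorphic and symmetric in $x_1,x_2$ near a generic point of $x_1=x_2$. Then all $L_i\Psi$ are holomorphic there, and so is $(L_1\Psi-L_2\Psi)/x_{12}$. Newton's form of the interpolation polynomial shows that $N(x)\Psi$ is holomorphic. So (ii) is preserved.

Every $R^{(m)}$ has property (ii), because a symmetric function cannot have a simple pole on a diagonal. It has property (i) when $-d_2\le m\le n+d_1$. For $k=1$ this leaves only $m=\lceil n/2\rceil$. For $k\ge2$ it leaves at least two values of $m$ in $[0,n]$.

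Let $K$ be the field of rational functions of $(A,\hbar)$. Let $\mathcal V$ be the $K$-span of all tensors $N_{l_1}\cdots N_{l_s}R^{(m)}$, $s\ge0$, with these values of $m$. It consists of admissible tensors and is invariant under the $N_l$.

**1.6.** We show that $\dim_K\mathcal V\le k^n$ by letting $\hbar\to0$.

Any finite-dimensional subspace of $\mathcal V$ has a basis that is regular at $\hbar=0$ and stays independent there. Indeed, a relation at $\hbar=0$ can be divided by $\hbar$, and each such step lowers the order of a nonzero minor. Let $\bar R$ be the value at $\hbar=0$ of a regular element of $\mathcal V$, for generic $A$.

The curve $\mathcal C:y^2=Q(x)$ is smooth of genus $n$. The vector $e=(1,\chi)^T$ with $\chi=(y-A_{11})/A_{12}$ satisfies $Ae=ye$. Put
$$\psi(P_1,\dots,P_n)=\sum_a\bar R_{a_1\dots a_n}\,e_{a_1}(P_1)\cdots e_{a_n}(P_n).$$
This is a symmetric rational function on $\mathcal C^n$. It determines $\bar R$, because $\chi$ is not a function of $x$ alone.

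The function $\chi$ has $n$ finite simple poles and a simple pole at infinity. By (i), the poles of $\psi$ in each variable, apart from those over $\Delta=0$, are bounded by the divisor
$$Z=(\text{finite poles of }\chi)+(k-n)\infty,\qquad\deg Z=k.$$

The function $\psi$ has no pole on $P_i=P_j$. To see this, apply the linear equations (ii) to the formal WKB solutions $e^{\int y\,dx/\hbar}(e_0+\hbar e_1+\dots)$, where $e_0$ is proportional to $e$. Then remove the exponential factors and put $\hbar=0$. The only remaining poles lie where $P_i$ and $P_j$ are exchanged by the hyperelliptic involution.

The Abel map $\operatorname{Sym}^n\mathcal C\to J$ is birational. Its exceptional locus consists exactly of the divisors containing such a pair, and its image in $J$ has codimension two. The locus $P_1=P$ maps onto a translate $\Theta_P$ of the theta divisor. Hence
$$\psi\in H^0(J,\mathcal O(Z_J)),$$
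where $Z_J$ is obtained from $Z$ by replacing each point $P$ with $\Theta_P$. The divisor $Z_J$ is numerically equivalent to $k\Theta$, so this space has dimension $k^n$.

**1.7.** We show that $\dim_K\mathcal V=k^n$. This is clear for $k=1$, so let $k\ge2$. Then $\dim_K\mathcal V\ge2$.

By (12), the operators $(N_l-h_l)/\hbar$ are regular at $\hbar=0$. Their limits preserve the space of all functions $\psi$. Let us compute these limits.

The field $\hbar D(x)$ tends to the isospectral field $\mathcal X(x)=\sum x^l\mathcal X_l$ given by $\mathcal X_lA=[B_l,A]$. Differentiating $Ae=ye$ shows that the vectors
$$A'e-2ye'=y'e-(A+y)e'\qquad\text{and}\qquad\mathcal X_le-B_le$$
are both proportional to $e$. So the limit of $(L_i-h(x_i))/\hbar$ acts on $\psi$ as $2y_i\partial_i-k\mathcal X(x_i)$ plus multiplication by a rational function.

Let $Y_l$ be the invariant vector fields on $J$ dual to the differentials $x^ldx/2y$. Then $2y_i\partial_i=\sum_lx_i^lY_l$. The limit of $(N_l-h_l)/\hbar$ is therefore
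$$Y_l-k\mathcal X_l+g_l, \tag{17}$$
with $g_l$ a rational function.

Fix a very general $Q$. Then $\operatorname{End}J=\mathbb Z$ [15], so every divisor on $J$ is numerically an integer multiple of $\Theta$. A generic $A$ with this $Q$ is determined by the point $\eta\in J$ of the divisor $\sum(\lambda_j,\mu_j)$. The $(1,2)$ entry of $\mathcal X(x)A=[B,A]$ gives
$$\mathcal X(x)\lambda_j=\frac{2\mu_jA_{12}(x)}{(x-\lambda_j)A_{12}'(\lambda_j)},\qquad\text{hence}\qquad\sum_j\frac{\lambda_j^l\,\mathcal X(x)\lambda_j}{2\mu_j}=x^l\quad(l<n).$$
Thus $\mathcal X_l$ acts on $\eta$ as the invariant field $Y_l$.

Let $F_\eta$ be the space of the functions $\psi$, viewed as functions of $\xi\in J$. Choose a basis $\boldsymbol\psi(\xi,\eta)$ that is rational on $J\times J$. The operators (17) act on it by matrices that depend only on $\eta$.

Integrate these equations along the curve $(\xi+v,\eta-kv)$, where $v$ follows a generic path from $0$ to a point with $kv=0$ in $J$. The terms $g_l$ contribute only a scalar factor, so
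$$\boldsymbol\psi(\xi+v,\eta)=\rho_v(\xi)\,C_v\,\boldsymbol\psi(\xi,\eta).$$
Here $C_v$ is a constant invertible matrix. The factor $\rho_v$ is rational, since it is a ratio of rational functions.

Let $Z_0$ be the least divisor with $F_\eta\subset H^0(J,\mathcal O(Z_0))$. We have $Z_0\le Z_J$ and $\dim F_\eta\ge2$, so $Z_0$ is numerically $m\Theta$ with $1\le m\le k$.

The last formula shows that translation by any point of order dividing $k$ preserves the linear equivalence class of $Z_0$. The translations with this property are exactly those of order dividing $m$. Hence $m=k$.

The same formula now says that $F_\eta$ is invariant under the theta group of $\mathcal O(Z_0)$. This group acts irreducibly on $H^0(J,\mathcal O(Z_0))$ [16, §1]. Therefore $\dim F_\eta=k^n$.

**1.8.** The preceding argument concerns generic $A$. We now show that for *every* $A(t)$ the IDM solutions form a space of dimension at most $k^n$.

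By (14) and (16), an IDM solution takes values in the finite-dimensional space $U$ of tensors that satisfy (i) and have $\Delta^{2k-1}R$ polynomial. It obeys a linear system in $t$, so it is determined by its value at one point. The values of all IDM solutions thus form a vector bundle over the times, and the $N_l$ act on its sections.

Put $\hat\phi^+$ in all places of (11) and remove the exponentials. Let $\rho$ be the homogeneous part of highest total degree in the remaining series. It is nonzero when $R\ne0$, by (7).

Near a generic $t$ the filtration by degree consists of subbundles. The leading parts $\rho$ at such a point span a graded space $\mathcal G$ whose dimension is the one we want to bound. This space is invariant under the leading parts of the $N_l$.

To find these leading parts, use (15) with $S=\sum\theta(x_j)$, and put $s_j=x_j^{1-\delta}$. The leading part of $D(x_i)\theta(x_j)$ is $s_j(x_i^n-x_j^n)/(x_i-x_j)$. The time derivatives in (15) have lower degree. The leading part of $L_i$ is therefore
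$$2\hbar x_i^ns_i\Big[\partial_i-\frac{\gamma_+}{x_i}+\frac k2\sum_{j\ne i}\Big(\frac{s_i-s_j}{s_i(x_i-x_j)}-\frac1{x_i}\Big)\Big]=2\hbar x_i^ns_i\,\rho_*\,\partial_i\,\rho_*^{-1}, \tag{18}$$
where
$$\rho_*=\prod_ix_i^{\gamma_+}\prod_{i<j}(w_i+w_j)^{-k},\qquad w_i=x_i^{-1/2}.$$

Let $[w]=(w,w^3,\dots,w^{2n-1})$, and take the components of $u=\sum_i[w_i]$ as local coordinates. By (18), the leading parts of the $N_l$ act on $f=\rho/\rho_*$ as nonzero constant multiples of the partial derivatives in $u$. They raise the degree in $x$, and $\mathcal G$ is finite-dimensional. So they are nilpotent, and every $f$ is a polynomial in $u$.

The function $x_1^{1/4}\rho$ is bounded as $x_1\to0$. Hence the degree of $f(\sum[w_i])$ in $w_1$ is at most
$$(k-n)+k(n-1)=n(k-1).$$
The same bound holds for all derivatives of $f$. Write $\deg_\pm f$ for the degree of $f(u\pm[w])$ in $w$, with $u$ arbitrary. Taylor's formula then gives $\deg_+f\le n(k-1)$.

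It remains to count such polynomials. The following lemma will also be used with $[w]=(w,w^2,\dots,w^n)$. In either case let $p$ be the last exponent in $[w]$.

**Lemma.** *Suppose $\deg_+f\le a$ and $\deg_-f\le b$. Let $f^*(u)$ be the coefficient of $w^a$ in $f(u+[w])$. Then $f^*$ does not depend on the last coordinate of $u$, and*
$$\deg_+f^*\le a,\qquad\deg_-f^*\le b-\frac{a+b}{p+1}.$$

*Proof.* Label the coordinates $u_j$ by the exponents in $[w]$. In the identity
$$\partial_wf(u+[w])=\sum_jjw^{j-1}(\partial_{u_j}f)(u+[w]),$$
the coefficient of $w^{a+p-1}$ gives $\partial_{u_p}f^*=0$. The bound on $\deg_+f^*$ follows by considering $f(u+[w]+[w'])$.

For the last bound, write the polynomial
$$z^az'^{\,b}f\big(u+[1/z]-[1/z']\big)=\sum c_{ij}\,z^i(z'-z)^j.$$
If $z'=z+\sigma z^{p+1}$ and $z\to0$, then $[1/z]-[1/z']$ stays bounded. So the polynomial is $O(z^{a+b})$ for every $\sigma$. Hence $c_{ij}=0$ unless $i+(p+1)j\ge a+b$. At $z=0$ the polynomial equals $z'^{\,b}f^*(u-[1/z'])$, and the bound follows. ∎

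Split an integer $d\ge0$ into $j$ nonnegative parts $e_i$ that differ by at most one. Put $\Pi_{j,d}(z)=\prod_i(1+z+\dots+z^{e_i})$ and $\Pi_{0,0}=1$. Separating the constant term of a factor with the largest $e_i$ gives
$$\Pi_{j,d}=z\,\Pi_{j,d-1}+\Pi_{j-1,\,d-\lceil d/j\rceil}\qquad(d\ge1). \tag{19}$$

In the present case $\deg_+=\deg_-$ and $p+1=2n$. Let $\pi_n(d)$ be the dimension of the space of $f$ with $\deg_+f\le d$. Applying the Lemma to the map $f\mapsto f^*$, we get $\pi_n(0)=1$ and
$$\pi_n(d)\le\pi_n(d-1)+\pi_{n-1}\big(d-\lceil d/n\rceil\big).$$
By (19) and induction, $\pi_n(d)\le\Pi_{n,d}(1)$. For $d=n(k-1)$ this gives $\dim\mathcal G\le k^n$.

**1.9.** We complete the proof of Theorem 1. Let $\mathcal S(A,\hbar)\subset U$ be the space of initial values of IDM solutions along the solution of (6) through $A$.

Project the equations $N_lR=0$ onto $U$ and integrate them along rays from the initial time. Substituting the result into the full equations presents $\mathcal S$ locally as the common kernel of linear forms that are holomorphic in $(A,\hbar)$. Hence $\dim\mathcal S$ is upper semicontinuous.

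By (13), the $N_l$ define a flat connection on $\mathcal V$. So at generic points $\mathcal S$ contains the fibre of $\mathcal V$, which has dimension $k^n$. By semicontinuity, $\dim\mathcal S\ge k^n$ everywhere. By 1.8, equality holds everywhere.

Thus $\mathcal S$ is a holomorphic subbundle of the trivial bundle with fibre $U$ over $\mathcal A\times\mathbb C^*$. It agrees generically with the rational family $\mathcal V$, so it is algebraic.

Fix $\hbar=1/k$. By the Quillen–Suslin theorem, every algebraic vector bundle on an affine space is trivial. So $\mathcal S$ has a polynomial frame $R_1,\dots,R_{k^n}$ on $\mathcal A$. The tensors $N_lR_a$ are polynomial sections of $\mathcal S$, hence
$$N_lR_a=\sum_b(\Gamma_l)_{ba}R_b$$
with polynomial $\Gamma_l$. The equations $N_l\sum c_aR_a=0$ become $\varepsilon D_lc=\Gamma_lc$.

If all $\phi^j$ coincide, $\Psi_R$ is symmetric. The odd exponent $1-2k$ in (14) is then excluded, so $\Psi_R$ is entire in $x$. The system $\hbar\phi'=A\phi$ is irreducible by (7). Hence the two components of a nonzero solution are independent over $\mathbb C(x)$, and $R\mapsto\Psi_R$ is injective. This proves (b).

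Finally let $k=1$ and $R=R^{(\lceil n/2\rceil)}$. Since $\dim\mathcal V=1$, we have $L_1R=\Gamma(x_1)R$ with $\Gamma\in K[x]$. By (4), the square bracket in (12) equals
$$2(\partial_1R)A(x_1)_1+\sum_{j\ne1}R\,\frac{A(x_1)_1-A(x_1)_j}{x_1-x_j}+\sum_jR\,E(x_1)_j. \tag{20}$$
Take an entry with $1\in I$ and $|I|=\lceil n/2\rceil$. Only the diagonal entries of the matrices contribute to it. The first two terms give
$$2A_{11}(x_1)\Big(\partial_1R_I+\sum_{j\notin I}\frac{R_I}{x_1-x_j}\Big)=0.$$
Therefore $\Gamma(x_1)=h(x_1)+\hbar^2(M_1R_I)/R_I$. The last term must be a polynomial, but it is homogeneous of degree $-2$. So it vanishes and $\Gamma=h$, which proves (c). ∎

## 2. The member $P_2^n$ of the Painlevé II hierarchy

**2.1.** Now let $\delta=0$. Let $\mathcal A$ consist of the traceless polynomial matrices with
$$A_{11}=x^{n+1}+O(x^{n-1}),\qquad\deg A_{12}\le n,\qquad\deg A_{21}\le n.$$
Relation (3) defines $t_j$, $\nu$ and $h_l$ as polynomials on $\mathcal A$. In (4) take
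$$E=(\theta'/x)_+\operatorname{diag}(1,-1).$$

Then (6) is the isomonodromy system of Jimbo, Miwa and Ueno [10] for a single unramified pole. It is the $n$-th member of the hierarchy that begins with Painlevé II and the equation $P_2^2$ of [2]. It is completely integrable and preserves $\nu$. The formal solutions of (5) are
$$\hat\phi^+=e^{\theta/\hbar}x^{\nu/\hbar}\Big(\binom10+O(x^{-1})\Big),\qquad\hat\phi^-=e^{-\theta/\hbar}x^{-\nu/\hbar}\Big(\binom01+O(x^{-1})\Big). \tag{21}$$
The Hamiltonians have the form (8) with a constant $\alpha$. Their "quantizations" are again (9).

**Theorem 2.** *Let $A(t)$ be a local solution of this hierarchy with $\hbar=\varepsilon$.*

*If the system $\hbar\phi'=A\phi$ is irreducible, for example if $\nu/\hbar\notin\mathbb Z$, then statement (a) of Theorem 1 holds for every $\alpha$.*

*Let $\varepsilon=1/k$ and*
$$\alpha=\nu\ \text{ for $k+n$ odd},\qquad\alpha=\nu+\hbar/2\ \text{ for $k+n$ even}. \tag{22}$$
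*Then statements (b) and (c) hold for every $A(t)$. Irreducibility is needed only for the independence of the scalar solutions with $\phi^1=\dots=\phi^n$.*

Since $\nu$ is arbitrary, every value of $\alpha$ is covered.

**Remark 2.** Take $n=2$ and $\kappa=\hbar=1$, and replace $2t_1$ by $t_1$. Then (10) becomes the pair of equations for $W$ in Section 2.5 of [2], after $W$ is multiplied by a function of the times.

**2.2.** The computations in 1.3 and 1.4 were made for both values of $\delta$ and for arbitrary $\alpha$. In the proof of (a), irreducibility ensures that $r\hat\phi^\pm\ne0$. Otherwise $\hat\phi^\pm$ would span a rational invariant line.

Condition (22) reads $\alpha=\nu+\hbar(d_1-d_2)/2$. It gives
$$\gamma_+=\nu/\hbar+d_1,\qquad\gamma_-=-\nu/\hbar+d_2.$$
Since $|d_1-d_2|\le1$, formula (21) shows that the bounds $\gamma_\pm$ on the orders are again equivalent to (i). So 1.5 is unchanged.

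In 1.6 the curve now has two points $\infty_\pm$ at infinity. The function $\chi$ has $n$ finite poles, a zero at $\infty_+$ and a simple pole at $\infty_-$. Therefore
$$Z=(\text{finite poles of }\chi)+d_1\infty_++(d_2+1)\infty_-,$$
which again has degree $k$.

In 1.7 the point $\eta$ determines $A$ only up to conjugation by a constant diagonal matrix. Such a conjugation multiplies each $R^{(m)}$ by a scalar and commutes with the construction of the $N_l$. So the space $F_\eta$ still depends only on $\eta$, and we may normalize $A_{12}$ to be monic. The term $[E,A]_{12}$ vanishes at the $\lambda_j$, so the formula for $\mathcal X(x)\lambda_j$ is unchanged. Thus $\dim_K\mathcal V=k^n$.

**2.3.** The count in 1.8 needs a modification. For $0\le m\le n$, put $\hat\phi^+$ in the first $m$ places of (11) and $\hat\phi^-$ in the others. Degrees are counted without the factors $x_i^{\pm\nu/\hbar}$.

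By (21) and the symmetry of $R$, the part of $R$ of highest degree is determined by the $n+1$ corresponding leading parts $\rho_m$. So $\mathcal G$ embeds in the sum of its $n+1$ projections. Each projection is invariant under the leading parts of the $N_l$.

Formula (18) holds with $s_i=\pm x_i$ and $\gamma_\pm$, according to the sign in place $i$. Now
$$\rho_*=\prod_{i\le m}x_i^{\gamma_+}\prod_{j>m}x_j^{\gamma_-}\prod_{i\le m<j}(w_i-w_j)^{-k},\qquad w_i=1/x_i.$$
As before, $f=\rho_m/\rho_*$ is a polynomial in
$$u=\sum_{i\le m}[w_i]-\sum_{j>m}[w_j],\qquad[w]=(w,w^2,\dots,w^n).$$
Letting $x_1\to0$ and $x_n\to0$, and using Taylor's formula, we get
$$\deg_+f\le d_1+k(n-m)\quad(m\ge1),\qquad\deg_-f\le d_2+km\quad(m\le n-1).$$

Both bounds also hold in the two omitted cases. For $m=n$, the polynomial $f(\sum[w_i])$ has degree at most $d_1\le k-1$ in each variable. So $f$ has weighted degree at most $n(k-1)$, and $n(k-1)\le d_2+kn$. The case $m=0$ is the same with $d_1$ and $d_2$ exchanged.

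Let $\pi_n(a,b)$ be the dimension of the space of $f$ with $\deg_+f\le a$ and $\deg_-f\le b$. It is zero if $a$ or $b$ is negative. Otherwise $\pi_0(a,b)=\pi_n(0,0)=1$. The Lemma with $p=n$ gives
$$\pi_n(a,b)\le\pi_n(a-1,b)+\pi_{n-1}\Big(a,\ b-\Big\lceil\frac{a+b}{n+1}\Big\rceil\Big).$$
By (19) and induction, $\pi_n(a,b)$ is at most the coefficient of $z^a$ in $\Pi_{n+1,a+b}$.

For every $m$ our bounds satisfy $a+b=(k-1)(n+1)$. The values $a=d_1+k(n-m)$ are distinct and congruent modulo $k$. Hence $\dim\mathcal G$ is at most the sum of the coefficients of
$$(1+z+\dots+z^{k-1})^{n+1}$$
over one residue class modulo $k$. This polynomial vanishes at every $k$-th root of unity other than 1, so the sum is $k^n$.

**2.4.** The proof of (b) in 1.9 now applies unchanged. In the proof of (c), the last term of (20) adds $\hbar(2|I|-n)(\theta'/x)_+$ to $\Gamma$. By (22),
$$Q-V=h-\hbar(d_1-d_2)(\theta'/x)_+.$$
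For $k=1$ we have $2|I|-n=d_1-d_2$. The two extra terms cancel, so again $\Gamma=h$. This proves Theorem 2. ∎

## 3. Concluding remarks

**3.1.** For given $n$ and $k$ the linear system can be found by a finite calculation. One applies (12) repeatedly to the tensors $R^{(m)}$ until $k^n$ independent tensors appear. This gives a frame, and matrices $\Gamma_l$, that are rational on $\mathcal A$. The existence of a polynomial frame was proved without an explicit formula, and a closed expression for $\Gamma_l$ when $k\ge2$ remains to be found.

**3.2.** Statement (a) concerns only solutions of the form (11). It shows that this form cannot reach the imaginary values of $\varepsilon$ of quantum mechanics when the linear system is irreducible. It does not exclude other links between (9) and isomonodromic systems. Systems with finite singular points, and the question in [2] about $m\times m$ matrices with $m>2$, are not treated here.
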